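\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\uZ}{\underline Z}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bm}{\mu_{\mathrm{BM}}}
\newcommand{\distH}{d_{\mathrm H}}

\begin{document}

\title{A short proof of strong confluence in the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Qian proved that any two geodesics in the Brownian map which are within Hausdorff distance $\eps$ coincide except within $\eps^{1-o(1)}$ of their endpoints. We give a short proof of this theorem directly from the Brownian snake. A compactness argument shows that nearby geodesics meet in a given band around the root with probability close to one, and a Galton--Watson process carries this from one scale to the next. We do not need to count geodesics, compute exponents, or control bottlenecks.

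A separate argument then improves $\eps^{1-o(1)}$ to a constant times $\eps\log\eps^{-1}$, a rate which Miller and Qian obtained under a stronger, one-sided hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}

The Brownian map $(\CS,d,\nu)$ is the scaling limit of large uniform quadrangulations of the sphere \cite{LG13,Mie13}. Its geodesics tend to merge. Le Gall \cite{LG10} described all geodesics from a $\nu$-typical point and showed that any two of them start along a common segment. Angel, Kolesnik, and Miermont \cite{AKM} showed that these geodesics are \emph{stable}: geodesics which converge to one of them eventually overlap with it away from its ends. They asked whether the same is true when both endpoints are exceptional.

Miller and Qian \cite{MQ} answered this question with their strong confluence theorem, which is quantitative and holds for all geodesics simultaneously. Their proof, in \cite[Sections 3--5]{MQ}, has three parts. The first shows that geodesics which are close in a one-sided sense intersect, by trapping between them a geodesic that carries many X-shaped obstacles. The second uses exponent estimates for splitting points to show that any two points are joined by finitely many geodesics, from which it follows that two geodesics cannot separate and merge again in their interiors. The third removes the one-sided hypothesis by counting bottlenecks.

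Bhatia and Kavvadias \cite{BK} proved a non-quantitative version for Liouville quantum gravity along similar lines, taking the finiteness statement from \cite{Gw}. There are related results for the directed landscape \cite{BGH,Dau} and the Poisson roads metric \cite{BCK}. To our knowledge, the proof in \cite{MQ} is the only earlier proof of the quantitative theorem. Here we replace its three parts by a single multiscale argument.

\subsection{Main results}

Geodesics are parameterized at unit speed, $\distH$ is the Hausdorff distance, and $\bm$ is the infinite measure on Brownian maps recalled in Section~\ref{sec:review}. By scaling, the results also hold for the unit area map.

\begin{theorem}[Strong confluence, {\cite[Theorem 1.1]{MQ}}]\label{thm:main}
For $\bm$-a.e.\ $(\CS,d,\nu)$ and every $u>0$, there is $\eps_0>0$ with the following property. Let $\eps\in(0,\eps_0)$ and $\delta=\eps^{1-u}$. If $\eta_i\colon[0,T_i]\to\CS$, $i=1,2$, are geodesics with $T_i\ge2\delta$ whose ranges satisfy $\distH(\eta_1,\eta_2)\le\eps$, then
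\[
\eta_i([\delta,T_i-\delta])\subseteq\eta_{3-i}\qquad\text{for } i=1,2.
\]
\end{theorem}

The same proof gives the next statement, which contains \cite[Theorem 1.3 and Corollary 1.8]{MQ}.

\begin{corollary}\label{cor:unique}
Let $(z_j)$ be i.i.d.\ samples from $\nu/\nu(\CS)$. Almost everywhere, for every geodesic $\eta\colon[0,T]\to\CS$ and all $0<s<t<T$, the segment $\eta([s,t])$ lies in the unique geodesic between two of the $z_j$. In particular, it is the only geodesic from $\eta(s)$ to $\eta(t)$, and the union of the interiors of all geodesics has Hausdorff dimension one.
\end{corollary}

With one more step we obtain a better rate.

\begin{theorem}\label{thm:log}
There is a deterministic constant $c$ such that Theorem~\ref{thm:main} holds with $\delta=c\,\eps\log\eps^{-1}$.
\end{theorem}

In \cite[Theorem 1.2]{MQ} this rate is proved with $\distH$ replaced by a one-sided distance which dominates it, so Theorem~\ref{thm:log} implies that result too. We do not revisit the results of \cite{MQ} on geodesic stars and networks.

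\subsection{Outline}

Let $x$ be the root, and consider a band around $x$ with a fixed ratio of radii. A geodesic which starts extremely close to $x$ crosses this band almost radially. Limits of almost radial geodesics are pieces of geodesics from $x$, and these are stable. By compactness, two geodesics which are close enough to radial, and close enough to each other in the middle of the band, must meet. We do not require all crossings to pass through one point. For this reason the failure probability can be made as small as we like \emph{without widening the band}.

There are of order $u\log\eps^{-1}$ bands between the radii $\eps$ and $\eps^{1-u}$. We show that the probability that they all fail is smaller than any power of $\eps$, so a union bound gives a good band around every point of $\CS$. This is the content of Section~\ref{sec:good}. In Section~\ref{sec:proof} we place a typical point in the good band at each end of $\eta_1$. The geodesic between these two points is unique, and this forces it to contain the middle parts of both $\eta_1$ and $\eta_2$. The proof of Theorem~\ref{thm:main} ends there. Section~\ref{sec:log} proves Theorem~\ref{thm:log}.

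Several ingredients come from earlier work. Lemma~\ref{lem:stable} is a case of \cite[Proposition 14]{AKM}; we include a proof, which follows the idea of that paper. Our bands are a snake version of the metric bands of \cite{MS,MQ}, and their branching structure goes back to \cite{Kri}. Iterating a likely annulus event and then taking a union bound is a standard device in Liouville quantum gravity (see e.g.\ \cite{GM}), and it is used for Poisson roads in \cite{BCK}. Placing typical points next to two confluence points on a geodesic is the idea of \cite[Lemma 1]{BCK}; see also \cite[Lemma 3.3]{Dau}. Section~\ref{sec:log} uses bands of equal width along a geodesic, as in \cite[Section 3]{MQ}.

\section{Preliminaries}

\subsection{Brownian map review}\label{sec:review}

We refer to \cite[Section 2]{LG22} for details. Let $\N_\ell$ be the excursion measure of the Brownian snake started from $\ell\in\mathbb R$. Under $\N_\ell$, a Brownian excursion of duration $\sigma$ codes a rooted real tree $\CT$, which is a quotient of $[0,\sigma]$. The \emph{times} of a vertex are its preimages. The label function $Z$ is Brownian motion indexed by $\CT$, equal to $\ell$ at the root. We also regard $Z$ as a function of time, and we write $Z_*=\min Z$.

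View $[0,\sigma]$ as a circle. Let $M(s,t)$ be the larger of the minima of $Z$ over the two arcs with ends $s$ and $t$, and let
\[
d^\circ(s,t)=Z_s+Z_t-2M(s,t).
\]
A \emph{chain} from a vertex $a$ to a vertex $b$ is a sequence of \emph{steps} $(s_1,t_1),\dots,(s_n,t_n)$, where $s_1$ is a time of $a$, $t_n$ is a time of $b$, and $t_i,s_{i+1}$ are times of the same vertex. Its length is $\sum_i d^\circ(s_i,t_i)$, and $d(a,b)$ is the infimum of these lengths. Let $\CS=\CT/\{d=0\}$, let $\nu$ be the image of Lebesgue measure, let $x$ be the point with label $Z_*$, and let $y$ be the image of the root of $\CT$. The law $\bm$ of $(\CS,d,\nu,x,y)$ does not depend on $\ell$. The definitions imply that $Z$ is $1$-Lipschitz on $\CS$ and that $d(x,\cdot)=Z-Z_*$.

For $h<\ell$, the \emph{excursions below $h$} are the labeled subtrees which start where an ancestral line first hits the label $h$. Erasing them leaves the \emph{truncation} $\tr_h$. We use the following standard facts, all of which predate \cite{MQ}. (The metric in \cite{LG07,LGP,LG10} equals $d$ by \cite{LG13,Mie13}.)

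\begin{enumerate}[(F1)]
\item Almost everywhere, $\CS$ is a compact geodesic space homeomorphic to the sphere \cite{LGP}. Two times with the same image in $\CS$ either belong to the same vertex or satisfy $d^\circ=0$ \cite{LG07}.

\item Given $(\CS,d,\nu)$, the points $x,y$ are independent samples from $\nu/\nu(\CS)$ (\cite[Theorem 8.1]{LG10}; see \cite[Section 2.6]{LG22}).

\item Almost everywhere, the geodesic from $x$ to $y$ is unique. Moreover, if $\gamma\colon[0,T]\to\CS$ is any geodesic from $x$ and $0<s<t<T$, then every geodesic from $x$ to a point close enough to $\gamma(t)$ begins with $\gamma|_{[0,s]}$ (\cite{LG10}; see \cite[Lemmas 7 and 18, Proposition 15]{AKM}).

\item We have $\N_\ell(Z_*\le h)=\frac32(\ell-h)^{-2}$. Given $\tr_h$, the excursions below $h$, indexed in contour order by the exit local time, form a Poisson process with intensity $\one_{[0,L]}(t)\,dt\otimes\N_h$. Here $L$ is a finite function of $\tr_h$ which is positive when $Z_*\le h$. This is the special Markov property (\cite[Appendix]{LG18}; see \cite[Section 2.3]{LG22}).
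\end{enumerate}

Let $z_1=x$ and $z_2=y$, and let $z_3,z_4,\dots$ be the images of independent uniform times. We reserve the word \emph{typical} for these countably many points. By (F2), any two of them can play the roles of $x$ and $y$. In particular (F3) holds at every typical point, and typical points $z,z'$ are joined by a unique geodesic $[z,z']$. Each subsegment of $[z,z']$ is then the only geodesic between its ends.

Let $Q(\eps)=\{z_j:j\le\eps^{-5}\}$. The largest gap between $n$ uniform times is a.s.\ $O(n^{-1}\log n)$, the labels are H\"older continuous of every order less than $1/4$, and $d\le d^\circ$. Hence, almost everywhere,
\begin{equation}\label{eq:net}
\text{for all small $\eps$, every point of $\CS$ is within $\eps$ of $Q(\eps)$.}
\end{equation}

\subsection{Stability of geodesics between typical points}

\begin{lemma}[\cite{AKM}]\label{lem:stable}
Almost everywhere, if $\gamma\colon[0,T]\to\CS$ is the geodesic between two typical points and $0<s<t<s'<T$, then every geodesic whose ends are close enough to $\gamma(s)$ and $\gamma(s')$ passes through $\gamma(t)$.
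\end{lemma}

\begin{proof}
By uniqueness and the Arzel\`a--Ascoli theorem, geodesics whose ends converge to two points of $\gamma$ converge uniformly to the corresponding part of $\gamma$. So let $\xi_n$ be geodesics, linearly reparameterized by $[s,s']$, which converge uniformly to $\gamma|_{[s,s']}$. We claim that if $s\le a<b\le s'$, then $\xi_n([a,b])$ meets $\gamma$ for all large $n$. Applied on each side of $t$, this shows that $\xi_n$ meets $\gamma$ before and after $\gamma(t)$, and so contains $\gamma(t)$ by uniqueness.

By the Schoenflies theorem, we can identify $\CS$ with $\mathbb C\cup\{\infty\}$ so that $\gamma(v)=v$ for $v\in[0,T]$. If the claim fails, we may assume after a reflection that $\xi_n([a,b])$ lies in the open upper half-plane $\mathbb H$ for infinitely many $n$. Fix $a<a'<v<b'<b$. By (F3) at $\gamma(T)$, if $p\in\mathbb H$ is typical and close to $\gamma(a')$, then $[p,\gamma(T)]$ contains $\gamma([v,T])$. By (F3) at $p$, if $q\in\mathbb H$ is typical and close to $\gamma(b')$, then $[p,q]$ contains $\gamma(v)$. By the first sentence of the proof, we can also arrange that $[p,q]\subset\{a<\operatorname{Re}<b\}$.

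For large $n$ in our subsequence, $\xi_n|_{[a,b]}$ starts to the left of $[p,q]$, ends to its right, and has imaginary part strictly between $0$ and $\min(\operatorname{Im}p,\operatorname{Im}q)$. It therefore crosses both the part of $[p,q]$ from $p$ to $\gamma(v)$ and the part from $\gamma(v)$ to $q$. Uniqueness of $[p,q]$ gives $\gamma(v)\in\xi_n([a,b])$, a contradiction.
\end{proof}

\subsection{Bands}

Let $r>0$ and $h+20r<\ell$. List in contour order the excursions below $h+20r$ which reach the label $h+18r$, and let $K(h,r)$ be their number. Shift and rescale them so that each label $z$ becomes $(z-h)/r$. By (F4) and scaling,
\begin{equation}\label{eq:markov}
\begin{gathered}
\text{given $\tr_{h+20r}$ and $K(h,r)=k$, the rescaled list has law}\\
\p_k:=\N_{20}(\,\cdot\mid Z_*\le18)^{\otimes k}.
\end{gathered}
\end{equation}
The \emph{band} $\CB(h,r)$ is this list with each excursion truncated at the rescaled label $2$. It is a function of $\tr_{h+2r}$.

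The next lemma says that a band determines the metric near its middle level. Let $\uZ(a)$ be the smallest label on the ancestral line of the vertex $a$.

\begin{lemma}\label{lem:local}
The function $\uZ$ is $1$-Lipschitz for $d$. If
\[
h+9r\le\uZ(p)\le Z(p)\le h+11r,
\]
then the vertices within distance $2r$ of $p$ belong to $\CB(h,r)$. This set of vertices and the distances between them can be read off from $\CB(h,r)$ and $p$.
\end{lemma}

\begin{proof}
Let $s,t$ be times of vertices $a,b$. Each arc with ends $s,t$ covers the path from $a$ to $b$ in $\CT$, so the labels on this path are at least
\begin{equation}\label{eq:step}
M(s,t)\ge Z_s-d^\circ(s,t).
\end{equation}
Thus $\uZ(b)\ge\uZ(a)-d^\circ(s,t)$. Summing along chains proves the first assertion.

Now take $h=0$ and $r=1$. Concatenate the label functions of the truncated excursions into a function on a circle. Call a step $(s,t)$ \emph{visible} if it joins two vertices of the band with labels less than $18$ and $M(s,t)>2$. Every piece erased in forming the band either has labels greater than $18$ or hangs from a vertex with label $2$. So an arc between two such vertices has minimum greater than $2$ exactly when the corresponding arc of the concatenation does, and in that case the two minima agree. The band therefore determines the visible steps and their lengths.

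Along a chain of length less than $7$ from $p$ we have $Z<18$ and $\uZ>2$, so its vertices belong to the band. By \eqref{eq:step}, its steps are visible. Finally, if $a,b$ are within distance $2$ of $p$, then a nearly optimal chain from $p$ to $a$ followed by one from $a$ to $b$ has length less than $7$. So $d(a,b)$ can be computed from visible steps alone.
\end{proof}

\section{Every pair of points has a good scale}\label{sec:good}

We say that $w$ lies \emph{between} $p$ and $q$ if $d(p,w)+d(w,q)=d(p,q)$. Two pairs $(p,q)$ and $(p',q')$ are \emph{linked} if some point lies both between $p$ and $q$ and between $p'$ and $q'$. Given $a,b\in\CS$, a pair $(p,q)$ is \emph{$(r,\eps)$-admissible} for $(a,b)$ if
\[
d(p,q)=r,\qquad |d(a,p)-10r|\le\eps,\qquad d(a,p)+r+d(q,b)\le d(a,b)+\eps.
\]
We call $r>0$ an \emph{$\eps$-good scale} for $(a,b)$ if any two such pairs $(p,q)$, $(p',q')$ with $d(p,p')\le\eps$ are linked. This section establishes the following.

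\begin{proposition}\label{prop:good}
Fix $u\in(0,1)$. Almost everywhere, for all small $\eps$, every pair $(a,b)$ with $d(a,b)\ge\eps^{1-u}$ has an $\eps$-good scale $r\le\eps^{1-u}/30$.
\end{proposition}

We treat one band in Section~\ref{sec:one} and many bands in Section~\ref{sec:many}. The union bound is carried out in Section~\ref{sec:union}.

\subsection{A single band is unlikely to fail}\label{sec:one}

Work under $\N_\ell$ with $\ell>20r$, and let $\theta\in(0,1]$. Call a pair $(p,q)$ \emph{$\theta$-radial at scale $r$} if $d(p,q)=r$ and
\[
(10-\theta)r\le\uZ(p)\le Z(p)\le(10+\theta)r,\qquad Z(q)\ge Z(p)+(1-\theta)r.
\]
Let $E_\theta(r)$ be the event that there are two such pairs $(p,q)$, $(p',q')$ with $d(p,p')\le\theta r$ which are not linked. This event is measurable, since it can be expressed through extrema of continuous functions over compact sets, and it decreases as $\theta\downarrow0$.

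All the points involved, including any linking point, are within $2r$ of $p$. By Lemma~\ref{lem:local}, $E_\theta(r)$ is determined by $\CB(0,r)$, through a rule which does not depend on $r$ or $\ell$. We write $E_\theta$ for the corresponding event under $\p_k$.

\begin{lemma}\label{lem:one}
For each $k\ge0$, we have $\p_k(E_\theta)\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
If $k=0$, there are no radial pairs. For $k\ge1$, take $r=1$ and $\ell=21$. The event $\{K(0,1)=k\}$ has positive finite measure, so by \eqref{eq:markov} it suffices to show that $\bigcap_nE_{1/n}(1)$ is $\N_{21}$-null.

For typical $z,z'$, the intersection of $[x,z]$ and $[x,z']$ is a common initial segment. Let $\Lambda$ be the countable set of labels of the ends of these segments; note that $Z_*\in\Lambda$. By scaling, $\N_0(-t\in\Lambda)=Ct^{-2}$ for $t>0$, and Fubini's theorem forces $C=0$. Hence $10\notin\Lambda$, $\N_{21}$-a.e.

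Suppose that $E_{1/n}(1)$ occurs for every $n$. Choose geodesics $\xi_n,\xi_n'\colon[0,1]\to\CS$ joining the two unlinked pairs. Along a subsequence, they converge uniformly to geodesics $\xi,\xi'$. These start from the same point $p$, with $Z(p)=10$, and $Z$ increases at unit speed along both. Thus each of them extends a geodesic from $x$ to $p$ into a longer geodesic from $x$. By (F3), there are typical points $z,z'$ with
\[
\xi([0,3/4])\subseteq[x,z],\qquad \xi'([0,3/4])\subseteq[x,z'].
\]
Since $10\notin\Lambda$, we have $p\ne x$, and these two geodesics do not separate at $p$. So $\xi(t)=\xi'(t)$ for some $t\in(0,1/2)$. By Lemma~\ref{lem:stable}, both $\xi_n|_{[0,1/2]}$ and $\xi'_n|_{[0,1/2]}$ pass through this point for large $n$ in the subsequence. The two pairs are then linked, which is a contradiction.
\end{proof}

\subsection{Iterating across scales}\label{sec:many}

Lemma~\ref{lem:one} gives no uniformity in $k$. However, the numbers of excursions in successive bands form a supercritical Galton--Watson process, and this process dies out on the event $\{Z_*>0\}$. Large values of $k$ are therefore costly on that event.

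\begin{lemma}\label{lem:many}
For every $\beta>0$ there is $\theta\in(0,1]$ such that the following holds. If $r_j=10^{-j}r_0$ and $\ell>20r_0>0$, then for all $n\ge1$,
\[
\N_\ell\Big(\{Z_*>0\}\cap\bigcap_{j=0}^{n-1}E_\theta(r_j)\Big)\le\frac{3\beta^n}{2(\ell-20r_0)^2}.
\]
\end{lemma}

\begin{proof}
Under $\p_k$, let $K'$ be the total number of excursions below $2$ which reach $1.8$. Let $f(\lambda)=\E_1[\lambda^{K'}]$, so that $\E_k[\lambda^{K'}]=f(\lambda)^k$. By (F4), the $\p_1$-probability that all labels are positive is $\lambda_0=1-(2/20)^2$. By \eqref{eq:markov}, its conditional probability given $K'$ is $\lambda_0^{K'}$. Thus $f(\lambda_0)=\lambda_0$. We also have $f(1)=1$ and $f(0)>0$, so the generating function $f$ is not affine, and is therefore strictly convex.

Fix $\lambda\in(\lambda_0,1)$. Then $f(\lambda)<\lambda$, and
\[
\lambda^{-k}\,\E_k[\one_{E_\theta}\lambda^{K'}]\le\min\big\{(f(\lambda)/\lambda)^k,\ \lambda^{-k}\p_k(E_\theta)\big\}.
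\]
The first term is at most $\beta$ for all but finitely many $k$. For the remaining $k$, Lemma~\ref{lem:one} makes the second term at most $\beta$ once $\theta$ is small. For this $\theta$,
\begin{equation}\label{eq:contract}
\E_k[\one_{E_\theta}\lambda^{K'}]\le\beta\lambda^k\qquad\text{for all }k\ge0.
\end{equation}

Now work under $\p=\N_\ell(\,\cdot\mid Z_*\le20r_0)$. Let $K_j=K(0,r_j)$ and $\CF_j=\sigma(\tr_{20r_j},K_j)$. Since $2r_j=20r_{j+1}$, these $\sigma$-algebras increase and $E_\theta(r_j)\in\CF_{j+1}$. By \eqref{eq:markov} and \eqref{eq:contract},
\[
\p(Z_*>0\mid\CF_n)=\lambda_0^{K_n}\le\lambda^{K_n},\qquad
\E[\one_{E_\theta(r_j)}\lambda^{K_{j+1}}\mid\CF_j]\le\beta\lambda^{K_j}.
\]
Conditioning successively on $\CF_n,\dots,\CF_0$ shows that the event in the lemma has $\p$-probability at most $\beta^n$. This event is contained in $\{Z_*\le20r_0\}$, whose measure is given by (F4).
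\end{proof}

\subsection{Proof of Proposition~\ref{prop:good}}\label{sec:union}

\emph{Step 1. The marked points.} Let $r_j=10^{-j}\eps^{1-u/2}$. Let $G_\eps$ be the event that $d(x,y)\ge40r_0$ and no $r_j$, $j\ge0$, is an $\eps$-good scale for $(x,y)$. We claim that
\begin{equation}\label{eq:G}
\bm(G_\eps)=O(\eps^{11}).
\end{equation}
Take $\theta$ from Lemma~\ref{lem:many} with $\beta=10^{-26/u}$, and let $n$ be the first index with $\theta r_n<2\eps$. Then $10^{-n}<2\eps^{u/2}/\theta$, so $\beta^n=O(\eps^{13})$.

Split $G_\eps$ according to the multiple $\ell$ of $\eps$ for which $\ell-\eps\le d(x,y)<\ell$. We compute the measure of each part under the corresponding $\N_\ell$, where this condition reads $0<Z_*\le\eps$. Let $j<n$, and let $(p,q)$ be $(r_j,\eps)$-admissible for $(x,y)$. Since $d(x,\cdot)=Z-Z_*$, we have
\[
10r_j-\eps\le Z(p)\le10r_j+2\eps,\qquad d(q,y)\le\ell-Z(p)-r_j+\eps.
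\]
Both $Z$ and $\uZ$ are $1$-Lipschitz and equal $\ell$ at $y$. Hence
\[
Z(q)\ge Z(p)+r_j-\eps,\qquad \uZ(p)\ge\ell-r_j-d(q,y)\ge Z(p)-\eps.
\]
As $2\eps\le\theta r_j$, the pair $(p,q)$ is $\theta$-radial at scale $r_j$. So if $r_j$ is not $\eps$-good, then $E_\theta(r_j)$ occurs. Only values $\ell>40r_0$ contribute, and Lemma~\ref{lem:many} gives
\[
\bm(G_\eps)\le\sum_{m\ge1}\frac{6\beta^n}{(m\eps)^2}=O(\eps^{11}).
\]

\emph{Step 2. All points.} The set $Q(\eps'/10)$ contains $O((\eps')^{-10})$ pairs. By (F2), \eqref{eq:G}, and the Borel--Cantelli lemma, almost everywhere, for all small $\eps'$ of the form $2^{-m}$, the event $G_{\eps'}$ occurs for none of these pairs in place of $(x,y)$.

Given a small $\eps$, choose such an $\eps'\in[5\eps,10\eps)$. Suppose that $d(a,b)\ge\eps^{1-u}$. By \eqref{eq:net}, there are $z,z'\in Q(\eps)\subseteq Q(\eps'/10)$ within $\eps$ of $a,b$. For small $\eps$ we have $d(z,z')\ge40(\eps')^{1-u/2}$, so $(z,z')$ has an $\eps'$-good scale $r\le(\eps')^{1-u/2}\le\eps^{1-u}/30$. By the triangle inequality, an $(r,\eps)$-admissible pair for $(a,b)$ is $(r,5\eps)$-admissible for $(z,z')$. Therefore $r$ is $\eps$-good for $(a,b)$. \qed

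\section{Proof of strong confluence}\label{sec:proof}

The rest of the proof of Theorem~\ref{thm:main} is deterministic. It only uses that the two geodesics are close near their ends.

\begin{proposition}\label{prop:ends}
Fix $u\in(0,1)$. Almost everywhere, the following holds for all small $\eps$, with $\delta=\eps^{1-u}$. Let $\eta_i\colon[0,T_i]\to\CS$, $i=1,2$, be geodesics with $T_i\ge2\delta$ such that for all $t\in[0,\delta]$,
\[
d(\eta_1(t),\eta_2(t))\le\eps\quad\text{and}\quad d(\eta_1(T_1-t),\eta_2(T_2-t))\le\eps.
\]
Then there are $z,z'\in Q(\eps)$ such that $\eta_i([\delta,T_i-\delta])\subseteq\eta_{3-i}\cap[z,z']$ for $i=1,2$.
\end{proposition}

\begin{proof}
Let $a=\eta_1(0)$ and $b=\eta_1(T_1)$. Proposition~\ref{prop:good}, applied with $4\eps$ and $u/2$, gives $4\eps$-good scales $r$ for $(a,b)$ and $r'$ for $(b,a)$, both at most $\delta/30$. Choose $z,z'\in Q(\eps)$ within $\eps$ of $\eta_1(10r)$ and $\eta_1(T_1-10r')$ respectively, and let $\xi=[z,z']$.

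The length of $\xi$ is within $2\eps$ of $T_1-10r-10r'$, and $|T_1-T_2|\le2\eps$. By the triangle inequality, for $i=1,2$ the pairs
\[
(\xi(0),\xi(r))\qquad\text{and}\qquad(\eta_i(10r),\eta_i(11r))
\]
are $(r,4\eps)$-admissible for $(a,b)$. Their first points are within $2\eps$ of each other, so they are linked by some point $w_i$. Since $\xi$ is the only geodesic from $z$ to $z'$, we have $w_i\in\xi$. In the same way, some $w_i'\in\xi$ lies between $\eta_i(T_i-11r')$ and $\eta_i(T_i-10r')$.

Reroute $\eta_i$ through $w_i$ during $[10r,11r]$ and through $w'_i$ during $[T_i-11r',T_i-10r']$. This does not change its length, so the new path is a geodesic. Its part from $w_i$ to $w_i'$ joins two points of $\xi$ and is therefore contained in $\xi$. In particular,
\[
J_i:=\eta_i([11r,T_i-11r'])\subseteq\xi\qquad\text{for }i=1,2.
\]
Thus $J_1$ and $J_2$ are subsegments of one geodesic, and their corresponding ends are within $\eps$ of each other. Every point of $J_i$ at distance at least $\eps$ from its ends then belongs to $J_{3-i}$. Since $11\max(r,r')+\eps\le\delta$, the result follows.
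\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check, as in \cite[Lemma 3.8]{MQ}, that after possibly reversing $\eta_2$, for all $t\le\min(T_1,T_2)$,
\begin{equation}\label{eq:close}
d(\eta_1(t),\eta_2(t))\le7\eps,\qquad d(\eta_1(T_1-t),\eta_2(T_2-t))\le7\eps.
\end{equation}
Choose $\eta_2(s)$ and $\eta_2(s')$ within $\eps$ of $\eta_1(0)$ and $\eta_1(T_1)$, and orient $\eta_2$ so that $s\le s'$. Then $T_2\ge s'-s\ge T_1-2\eps$, and by symmetry $T_1\ge T_2-2\eps$. So $s+(T_2-s')\le4\eps$, and corresponding endpoints are within $5\eps$ of each other. If $\eta_2(t')$ is within $\eps$ of $\eta_1(t)$, it follows that $|t-t'|\le6\eps$. This gives the first bound in \eqref{eq:close}, and the second is symmetric.

For $u\in(0,1)$, the theorem now follows from Proposition~\ref{prop:ends} with $7\eps$ and $u/2$, because $(7\eps)^{1-u/2}\le\eps^{1-u}$ for small $\eps$. The assertion weakens as $u$ increases, so it suffices to apply this to a sequence $u\downarrow0$.
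\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Apply Proposition~\ref{prop:ends} with $\eta_1=\eta_2=\eta$ and $\eps$ small. The statement about dimension follows because there are only countably many geodesics $[z,z']$.
\end{proof}

\section{The logarithmic rate}\label{sec:log}

We now prove Theorem~\ref{thm:log}. Proposition~\ref{prop:ends} shows that every geodesic lies, apart from very short end pieces, in one of polynomially many geodesics between typical points. It is therefore enough to study the geodesic $\gamma$ from $y$ to $x$. Under $\N_0$, the point $\gamma(t)$ is the image of the first time at which $Z=-t$, since these points form a geodesic by the definition of $d^\circ$.

Call $t\in[\rho,d(x,y)-\rho]$ a \emph{$(\rho,\theta)$-pin} if $\gamma(t)$ lies between $p$ and $q$ whenever $d(p,\gamma(t-\rho))\le\theta$ and $d(q,\gamma(t+\rho))\le\theta$.

\begin{lemma}\label{lem:pins}
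There are constants $\rho,\theta,\kappa\in(0,1)$ such that for all $r>0$ and $n\ge1$, the following holds off an event of $\bm$-measure at most $r^{-2}(1-\kappa)^n$. Every subinterval of $[0,d(x,y)]$ of length $20(n+1)r$ contains $[t-\rho r,t+\rho r]$ for some $(\rho r,\theta r)$-pin $t$.
\end{lemma}

\begin{proof}
Work under $\N_0$, and let $h_m=-20(m+1)r$ for $m\ge1$. Let $U_m$ be the event that $Z_*\le h_m+2r$ and $(20m+10)r$ is not a $(\rho r,\theta r)$-pin. In rescaled labels, the three points of $\gamma$ in this condition are the first vertices of $\CB(h_m,r)$ with labels $10+\rho$, $10$, and $10-\rho$. Call the middle one $w$. Its ancestors are visited before it, so $\uZ(w)=Z(w)$. By Lemma~\ref{lem:local}, $U_m$ is determined by the band. Write $U$ for the corresponding event under $\p_k$. We will choose the constants so that
\begin{equation}\label{eq:uniform}
\p_k(U)\le1-\kappa\qquad\text{for all }k\ge0.
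\end{equation}

If $k\le3$, then by (F4), with probability at least $(80/81)^3$ no excursion reaches $2$. In that case $U$ does not occur.

Let $k=4$, and suppose that all four excursions reach $2$. The first time $\tau$ with label $10$ lies in the first excursion, before its first visit to $2$. If $s$ is a time of the second or third excursion, then both arcs between $\tau$ and $s$ contain the label $2$, so $d^\circ(\tau,s)>0$. By (F1) and compactness, $w$ is at positive distance from these two excursions. Using Lemma~\ref{lem:stable}, we can thus choose $\rho<1$ and then $\theta\le\rho$ so that the following event $A$ has $\p_4(A)>0$: all four excursions reach $2$, no chain of length less than $7\rho$ from $w$ visits the second or third, and the $(\rho,\theta)$-pin condition holds at $w$.

Let $k>4$. With probability $\p_4(A)$, the sublist of excursions numbered $1,2,k-1,k$ belongs to $A$. A visible step, in the sense of the proof of Lemma~\ref{lem:local}, uses an arc which avoids the label $2$. On this event, the visible steps starting in excursion $1$ or $k$ are therefore the same, with the same lengths, for the list and for the sublist. By induction on the number of steps, so are the chains of length less than $7\rho$ from $w$. These chains determine the ball of radius $2\rho$ around $w$ and its metric, so the pin condition also holds for the full list. This proves \eqref{eq:uniform}.

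By \eqref{eq:markov}, \eqref{eq:uniform}, and (F4),
\[
\sum_{j\ge1}\N_0(U_j\cap\dots\cap U_{j+n-1})\le(1-\kappa)^n\sum_{j\ge1}\frac{3}{2(20jr)^2}\le r^{-2}(1-\kappa)^n.
\]
Every interval as in the statement contains $[20jr,20(j+n)r]$ for some $j\ge1$. If it contains no pin of the required kind, then $U_j,\dots,U_{j+n-1}$ all occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For $\eps'$ of the form $2^{-m}$, let $r=\eps'/\theta$, and let $n$ be the least integer with $(1-\kappa)^n\le(\eps')^{23}$. The set $Q((\eps'/14)^2)$ contains $O((\eps')^{-20})$ pairs. By (F2) and the Borel--Cantelli lemma, almost everywhere, for all small $\eps'$ the conclusion of Lemma~\ref{lem:pins} holds for the geodesic joining each of these pairs.

Given a small $\eps$, choose such an $\eps'\in[7\eps,14\eps)$ and let $R=20(n+1)r$. For a deterministic constant $c$, we have $R+\eps\le\delta:=c\,\eps\log\eps^{-1}$. Let $\eta_1,\eta_2$ be as in the theorem, oriented so that \eqref{eq:close} holds. Apply Proposition~\ref{prop:ends} to two copies of $\eta_1$, with $\eps^2$ in place of $\eps$ and $u=1/2$. This gives $\eta_1([\eps,T_1-\eps])\subseteq[z,z']$ for some $z,z'\in Q(\eps^2)\subseteq Q((\eps'/14)^2)$.

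By Lemma~\ref{lem:pins} and \eqref{eq:close}, there is an interval $[t-\rho r,t+\rho r]\subseteq[\eps,\eps+R]$ such that $\eta_1(t)$ lies between $\eta_2(t-\rho r)$ and $\eta_2(t+\rho r)$. By Corollary~\ref{cor:unique}, it lies on the part of $\eta_2$ joining these points. Thus $\eta_1((0,\delta])$ meets $\eta_2((0,\delta])$. Likewise, $\eta_1([T_1-\delta,T_1))$ meets $\eta_2([T_2-\delta,T_2))$. By Corollary~\ref{cor:unique} again, $\eta_1$ and $\eta_2$ coincide between the two meeting points.
\end{proof}

\end{document}
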